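\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title[Ruin of $\gamma$-reflected Gaussian processes]
{Ruin of $\gamma$-reflected Gaussian processes without local regularity, uniformly in the time horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
Let $X$ be a continuous centered Gaussian process with stationary increments, and let $W_\gamma$, $\gamma\in[0,1)$, be the $\gamma$-reflection of $X(t)-ct$. We find the exact asymptotics of
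$$\PP\Big(\sup_{0\le t\le T}W_\gamma(t)>u\Big),\qquad u\to\infty,$$
under two conditions on the variance of $X$, both of which concern only its behaviour at infinity. The variance need not be differentiable, monotone, or regularly varying at zero. If it is smooth at infinity, then one formula holds uniformly over all horizons from a fixed $T_0$ to $\infty$. This extends the main theorem of D\c{e}bicki, Hashorva and Liu, and it covers the horizons close to the most likely ruin time, which they left open. We also show that for very rough inputs the tax changes the order of magnitude of the ruin probability. The proofs use a version of the Pickands--Piterbarg lemma that requires no limiting process.

\section{Introduction}

Let $X(t)$, $t\ge0$, be a centered Gaussian process with stationary increments, continuous sample paths, $X(0)=0$ and variance function $v=\sigma^2$, and let $c>0$. The exact tail asymptotics of $\sup_{t\ge0}(X(t)-ct)$ were found by H\"usler and Piterbarg \cite{HP} for fractional Brownian motion (fBm) $B_H$, by D\c{e}bicki \cite{De} for a class of integrated processes, and by Dieker \cite{Di} for a general class of regularly varying variances. A loss-carry-forward tax at rate $\gamma\in[0,1)$, see \cite{AH}, leads to the process and the ruin probability
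$$W_\gamma(t)=X(t)-ct-\gamma\inf_{0\le s\le t}(X(s)-cs),\qquad
\psi_{\gamma,T}(u)=\PP\Big(\sup_{0\le t\le T}W_\gamma(t)>u\Big),\quad T\in(0,\infty].$$
The case $X=B_H$ was solved in \cite{HJP}. D\c{e}bicki, Hashorva and Liu \cite[Theorem 2.1]{DHL} obtained the asymptotics of $\psi_{\gamma,\infty}(u)$ when the limit $\varphi=\lim_{t\to\infty}v(t)/t\in[0,\infty]$ exists and three conditions hold:
\begin{itemize}
\item[{\bf AI}:] $v\in C^2(0,\infty)$ varies regularly at $\infty$ with index in $(0,2)$, and $\dot v,\ddot v$ are ultimately monotone;
\item[{\bf AII}:] $v$ varies regularly at $0$ with index in $(0,2]$, and $\dot v$ is monotone near $0$;
\item[{\bf AIII}:] $v(t)$ increases and $v(t)/t^2$ decreases on $(0,\infty)$.
\end{itemize}
They deduced the \emph{asymptotic tax equivalence}: $\psi_{\gamma,\infty}(u)/\psi_{0,\infty}(u)$ tends to a Piterbarg constant. For $\gamma=0$, the later result \cite{DLM} needs {\bf AI}, the limit $\varphi$, and regular variation at $0$ with positive index. In these works regular variation at $0$ supplies a limiting process for the Pickands--Piterbarg lemma, together with the H\"older bounds needed in the double sum method.

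Less is known when the horizon $T=T_u$ depends on $u$. Ruin is most likely near a time $\tau_u\sim t_*u$, with fluctuations of order $\sigma(u)$. For fBm, the papers \cite{BPP} ($\gamma=0$) and \cite{LHJ} treat horizons for which $\lim T_u/u<t_*$ or $\lim(T_u-\tau_u)/\sigma(u)>-\infty$. The range in between is left open in \cite[Section 2, Remark b)]{LHJ}. For general $X$, \cite[Remarks 2.4 ii)]{DHL} names $T_u\sim t_*u$ as a case beyond its method and suggests that a new type of asymptotics occurs there.

We address both the assumptions and the horizon. Our main formula is
\begin{equation}\label{intro}
\psi_{\gamma,T}(u)\sim\int_0^T\cH\big(\theta_u(t),\kappa_u^+(t)\big)\,\cP_\gamma\big(\theta_u(t),\kappa_u^+(t)\big)\,\Psi\Big(\frac{u+ct}{\sigma(t)}\Big)\,dt .
\end{equation}
Here $\Psi=1-\Phi$ is the standard normal tail and $\theta_u,\kappa_u$ are explicit. The factors $\cH$ and $\cP_\gamma$ are Pickands and Piterbarg constants of a multiple of $X$ itself. The improvements on \cite{DHL} are as follows.
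\begin{itemize}
\item[A)] Conditions {\bf AII} and {\bf AIII} and the existence of $\varphi$ are removed. The smoothness in {\bf AI} is replaced by a weaker condition without derivatives (Theorem \ref{T1}), and this condition cannot be dropped (Proposition \ref{Pcounter}). To our knowledge the result is new even for $\gamma=0$.
\item[B)] Formula \eqref{intro} holds uniformly in $T\in[\varepsilon u,\infty]$ (Theorem \ref{T2}). Under {\bf AI} alone, a closed formula holds uniformly in $T\in[T_0,\infty]$ (Theorem \ref{T3}). It exhibits the new regime expected in \cite{DHL} (Corollary \ref{Ccrit}).
\item[C)] The dependence of the constants on $u$ cannot be avoided. There are inputs satisfying {\bf AI} and {\bf AIII} for which $\psi_{\gamma,\infty}(u)/\psi_{0,\infty}(u)\to\infty$ (Corollary \ref{Crough}).
\end{itemize}

Two tools take the place of weak convergence to a limiting process. The first expresses the tail of a Gaussian supremum through its Laplace transform. This idea is due to Lifshits \cite{Li94}, who treated a fixed process; we prove a version for threshold-dependent fields. The second is a perturbation inequality for the Wills functional, which extends the bound of McMullen \cite{Mc} and Vitale \cite{Vi}. The local estimates are assembled by a first-exceedance decomposition like that of O'Brien \cite{OB}. The integrand in \eqref{intro} plays the role of an approximate first passage density, in the spirit of Durbin \cite{Du}.

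Section 2 states the main results and Section 3 applies them to three classes of inputs. The theorems are proved in Section 4, and the lemmas they rely on are proved in the Appendix.

\section{Main Results}

Throughout, $X$ is as in the Introduction, and $c>0$ and $\gamma\in[0,1)$ are fixed. For $\theta>0$, $\kappa\in\mathbb R$, $\beta\in[0,1]$ and $J\subset[0,\infty)$ put
$$Z_\theta(t)=\theta X(t)-\tfrac12\theta^2v(t),\qquad
\cP_\beta(\theta,\kappa;J)=\E\sup_{t\in J}e^{\beta(Z_\theta(t)-\kappa t)},\qquad
\cP_\beta(\theta,\kappa)=\cP_\beta(\theta,\kappa;[0,\infty)).$$
Define also
$$\cH(\theta,\kappa)=\kappa\,\cP_1(\theta,\kappa)\quad(\kappa>0),\qquad
\cH(\theta,0)=\lim_{S\to\infty}\frac{\cP_1(\theta,0;[0,S])}{S},\qquad
\cC_\gamma=\cH\,\cP_\gamma .$$
Under {\bf A1} below, $\cH$ and $\cP_\gamma$ are finite, positive and continuous on $(0,\infty)\times[0,\infty)$; see Lemma \ref{Lconst}. For $X=B_H$ and $\theta=\sqrt2$ we write them as $\cH^H(\kappa)$ and $\cP^H_\gamma(\kappa)$. Thus $\cH^H(0)$ is the classical Pickands constant, and $\cP^H_\gamma(0)$ is the Piterbarg constant denoted by $\cP_{B_H}^{(1-\gamma)/\gamma}$ in \cite{DHL}.

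\subsection{Infinite-time horizon}
We use two assumptions.

\smallskip
\noindent{\bf A1}: $v$ is regularly varying at $\infty$ with index $2\alpha\in(0,2)$.

\noindent{\bf A2}: Let $\Delta(t)=\inf\{x\ge1:\sigma(x)\ge v(t)/t\}$. There is a measurable, locally bounded function $\nu$ on $[0,\infty)$ such that, for every $K>0$,
$$\sup_{|h|\le K\Delta(t)}|v(t+h)-v(t)-\nu(t)h|=o\big(v^2(t)/t^2\big),\qquad t\to\infty .$$

Under {\bf A1} we have $v(t)>0$ for $t>0$, since otherwise $v$ would be periodic. Moreover $\sigma(\Delta(t))=\max(\sigma(1),v(t)/t)$. This is $o(\sigma(\sigma(t)))$ because $\alpha^2>\max(0,2\alpha-1)$, and therefore
\begin{equation}\label{Dsmall}
\Delta(t)=o(\sigma(t)).
\end{equation}
By Taylor's formula, {\bf A2} thus holds with $\nu=\dot v$ for large $t$ whenever $\ddot v(t)=O(v(t)/t^2)$. In particular {\bf AI} implies {\bf A1}--{\bf A2}.

If $\varphi\in(0,\infty)$, then {\bf A2} holds as soon as the increments are mixing, that is,
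$$2\Cov(X(h),X(t+h)-X(t))=v(t+h)-2v(t)+v(t-h)\to0,\qquad t\to\infty,$$
for every $h>0$. Indeed, $\Delta$ is then bounded at infinity, and the convergence is locally uniform in $h$ by $L^2$-continuity. A continuous function whose second differences on an interval are at most $\eta$ in modulus stays within $\eta$ of its chord, so we may take $\nu(t)=v(t+1)-v(t)$.

Set
$$t_*=\frac{\alpha}{c(1-\alpha)},\qquad m_u(t)=\frac{u+ct}{\sigma(t)},\qquad w_u(t)=\Psi(m_u(t)),\qquad\theta_u(t)=\frac{u+ct}{v(t)} .$$

\begin{theo}\label{T1}
Under {\bf A1}--{\bf A2}, as $u\to\infty$,
\begin{equation}\label{eT1}
\psi_{\gamma,\infty}(u)\sim\int_0^\infty\cC_\gamma(\theta_u(t),0)\,w_u(t)\,dt .
\end{equation}
\end{theo}

Often the constant can be taken out of the integral. Let $\theta_*=\theta_u(t_*u)$, and let $d(u)$ be the smallest solution of $\theta_*\sigma(d)=\sqrt2$.

\begin{cor}\label{C1}
Assume {\bf A1}--{\bf A2}. Suppose that $\liminf_{t\to\infty}v(t)/t>0$, or that $v$ is regularly varying at $0$ with index $2\alpha_0>0$. Then
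$$\psi_{0,\infty}(u)\sim\cH(\theta_*,0)\int_0^\infty w_u(t)\,dt,\qquad
\psi_{\gamma,\infty}(u)\sim\cP_\gamma(\theta_*,0)\,\psi_{0,\infty}(u).$$
If $\varphi\in(0,\infty)$, then $\theta_*$ can be replaced by $2c/\varphi$. If $\varphi\in\{0,\infty\}$, then $\cH(\theta_*,0)\sim\cH^H(0)/d(u)$ and $\cP_\gamma(\theta_*,0)\to\cP_\gamma^H(0)$, where $H=\alpha_0$ for $\varphi=0$ and $H=\alpha$ for $\varphi=\infty$.
\end{cor}

Under {\bf AI} the last integral is evaluated in \eqref{laplace} below, and we recover \cite[Theorem 2.1]{DHL}. The next result shows that the $o(\cdot)$ in {\bf A2} cannot be replaced by a small constant multiple of $v^2(t)/t^2$.

\begin{prop}\label{Pcounter}
Let $c=1/2$. For every $\varepsilon>0$ there is a process $X$ with smooth variance and $\sup_t|v(t)-t|\le\varepsilon$ such that \eqref{eT1} fails for all sufficiently small $\gamma\ge0$.
\end{prop}

\subsection{Finite and threshold-dependent horizons}
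With a finite horizon the logarithmic slope of $w_u$ also matters. It is given by
$$\kappa_u(t)=\tfrac12\theta_u^2(t)\nu(t)-c\,\theta_u(t),\qquad\kappa_u^+=\max(\kappa_u,0).$$

\begin{theo}\label{T2}
Under {\bf A1}--{\bf A2}, for every $\varepsilon>0$,
$$\psi_{\gamma,T}(u)\sim\int_0^T\cC_\gamma\big(\theta_u(t),\kappa_u^+(t)\big)\,w_u(t)\,dt,\qquad u\to\infty,$$
uniformly in $T\in[\varepsilon u,\infty]$.
\end{theo}

For a closed formula that includes short horizons we assume smoothness at infinity.

\smallskip
\noindent{\bf A3}: $v$ is twice continuously differentiable for large $t$, and $t^2\ddot v(t)/v(t)\to2\alpha(2\alpha-1)$ as $t\to\infty$.
\smallskip

By the monotone density theorem \cite{BGT}, {\bf AI} implies {\bf A3}. Under {\bf A1} and {\bf A3}, Taylor's formula for $v(2t)$ gives $t\dot v(t)/v(t)\to2\alpha$. So we can fix $T_0>0$ such that $v<v(T_0)$ on $[0,T_0)$, and $v$ is $C^2$ with $\dot v>0$ on a neighbourhood of $[T_0,\infty)$. If $v\in C^2(0,\infty)$ and $\dot v>0$, every $T_0>0$ will do. We take $\nu=\dot v$ on that neighbourhood, so that $\kappa_u=-\frac{d}{dt}m_u^2/2$ there.

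We shall see that for large $u$ the function $m_u$ has a unique minimiser $\tau_u\sim t_*u$, and that $\kappa_u>0$ on $[T_0,\tau_u)$. Put
$$A(u)=\frac{\sigma(t_*u)}{c}\sqrt{\frac{\alpha}{1-\alpha}},\qquad
\hat t=\min(T,\tau_u),\qquad\hat\theta=\theta_u(\hat t),\qquad\hat\kappa=\kappa_u(\hat t).$$

\begin{theo}\label{T3}
Under {\bf A1} and {\bf A3}, as $u\to\infty$, uniformly in $T\in[T_0,\infty]$,
\begin{equation}\label{eT3}
\psi_{\gamma,T}(u)\sim\cC_\gamma(\hat\theta,\hat\kappa)\int_0^Tw_u(t)\,dt,
\qquad\text{and hence}\qquad
\psi_{\gamma,T}(u)\sim\cP_\gamma(\hat\theta,\hat\kappa)\,\psi_{0,T}(u).
\end{equation}
If $T=T_u\ge T_0$ and $(T-\tau_u)/A(u)\to x\in[-\infty,\infty]$, then
\begin{equation}\label{laplace}
\int_0^Tw_u(t)\,dt\sim
\begin{cases}
\sqrt{2\pi}\,\Phi(x)A(u)\,w_u(\tau_u),&x>-\infty,\\
w_u(T)/\hat\kappa,&x=-\infty.
\end{cases}
\end{equation}
In the second case $\psi_{\gamma,T}(u)\sim\cP_1(\hat\theta,\hat\kappa)\,\cP_\gamma(\hat\theta,\hat\kappa)\,w_u(T)$.
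\end{theo}

Under {\bf AI}--{\bf AIII}, the case $x>-\infty$ follows from Theorems 2.1 and 2.2 of \cite{DHL}. A fixed $T$ is treated in Theorem 2.3 there, assuming regular variation at $0$.

\section{Applications}

\subsection{Multiplex fBm near the most likely ruin time}
Let $X$ be a finite sum of independent standard fBm's with largest Hurst index $H>1/2$. More generally, let $X$ satisfy {\bf A1} and {\bf A3} with $\alpha=H$ and $\varphi=\infty$.

\begin{cor}\label{Ccrit}
Let $y>0$ and $T_u=\tau_u-yA^2(u)/d(u)$. Then $T_u\sim t_*u$ and
$$\psi_{\gamma,T_u}(u)\sim\cP_1^H(y)\,\cP_\gamma^H(y)\,\Psi\Big(\frac{u+cT_u}{\sigma(T_u)}\Big),\qquad
\cP^H_\beta(y)=\E\sup_{t\ge0}e^{\beta(\sqrt2B_H(t)-t^{2H}-yt)}.$$
\end{cor}

\begin{proof}
Here $d=d(u)\asymp\Delta(u)\to\infty$, so $A^2(u)/(ud)\asymp\sigma(d)/d\to0$. Also $A(u)/d\to\infty$ by \eqref{Dsmall}. Thus $T_u\sim t_*u$ and $x=-\infty$. By \eqref{curv} below, $\hat\kappa d\to y$. Now apply Theorem \ref{T3} and Lemma \ref{Lscale}.
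\end{proof}

As $y$ runs from $0$ to $\infty$, the tax factor $\cP^H_\gamma(y)$ decreases from the Piterbarg constant to $1$. These are the two values found for fBm in \cite{LHJ} on the two sides of the range left open there. For multiplex fBm the transition takes place when $\tau_u-T_u\asymp u^{2H-2+1/H}$.

\subsection{Gaussian integrated processes}
Let $X(t)=\int_0^tY(s)\,ds$, where $Y$ is a continuous centered stationary Gaussian process with covariance $R$. In \cite{DHL}, $R$ has to be decreasing. Since $\ddot v=2R$, Corollary \ref{C1} with $\nu=\dot v$ and $\varphi=2G$ gives the following.

\begin{cor}
If $R(t)\to0$ and $\int_0^tR(s)\,ds\to G\in(0,\infty)$ as $t\to\infty$, then
$$\psi_{\gamma,\infty}(u)\sim\cC_\gamma(c/G,0)\int_0^\infty w_u(t)\,dt,\qquad
\frac{\psi_{\gamma,\infty}(u)}{\psi_{0,\infty}(u)}\to\cP_\gamma(c/G,0).$$
\end{cor}

This covers covariances that oscillate and are not absolutely integrable, such as $R(t)=t^{-1}\sin t$.

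\subsection{Very rough inputs}

\begin{cor}\label{Crough}
Assume {\bf A1}, {\bf A3} and $\varphi=0$, and let $v$ be slowly varying at $0$. Then $\psi_{\gamma,\infty}(u)/\psi_{0,\infty}(u)\to\infty$ for every $\gamma\in(0,1)$.
\end{cor}

\begin{proof}
By Theorem \ref{T3} the ratio is asymptotic to $\cP_\gamma(\hat\theta,0)$, and $\hat\theta\to\infty$. Choose $d\to0$ with $\hat\theta\sigma(d)=1$. By slow variation, $(\hat\theta X(id))_{1\le i\le n}$ converges in law to $((N_i-N_0)/\sqrt2)_{1\le i\le n}$, where the $N_i$ are independent standard normal variables. Jensen's inequality gives
$$\liminf_{u\to\infty}\log\cP_\gamma(\hat\theta,0)\ge\gamma\Big(\frac1{\sqrt2}\,\E\max_{1\le i\le n}N_i-\frac12\Big),$$
and $n$ is arbitrary.
\end{proof}

An example is $v(t)=t^{2H}+\sum_{k\ge1}k^{-3}(1-\exp(-e^kt))$ with $H<1/2$. It is obtained by adding to $B_H$ the increments of independent Ornstein--Uhlenbeck processes. Here $v(t)\sim\frac12(\log t)^{-2}$ as $t\to0$, so the paths are continuous by Dudley's criterion. Conditions {\bf AI} and {\bf AIII} hold, and only {\bf AII} fails.

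\section{Proofs}

Condition {\bf A1} is in force from now on. The letters $b,C$ denote positive constants that do not depend on $u$ or $T$, and $\epsilon_K$ denotes such a constant that tends to $0$ as $K\to\infty$. Their values vary between occurrences. We write $\|\xi\|$ for the $L^2$ norm and $\bar\xi=\xi/\|\xi\|$. To prove uniformity in $T$ we take an arbitrary sequence $u\to\infty$, $T=T_u$, and pass to subsequences when convenient. A statement holds ``for $t\sim r$'' if it holds for every choice of $t=t(u)$ with $t/r\to1$.

Let $\omega(L)=\E\sup_{[0,L]}|X|$, and note that $\max_{[0,L]}\sigma\le2\omega(L)$. For $x,L\ge1$,
\begin{equation}\label{potter}
b\,x^{\alpha}\le\frac{v(xL)}{v(L)}\le Cx^{1+\alpha},\qquad\omega(L)\le C\sigma(L).
\end{equation}
The first two inequalities are Potter's bounds \cite{BGT}. For the third, we have $\sup_{[0,2L]}|X|\le|X(L)|+\max(M_1,M_2)$, where each $M_i$ is distributed as $\sup_{[0,L]}|X|$. The Gaussian Poincar\'e inequality gives $\Var M_i\le\max_{[0,L]}v$. Hence $\omega(2L)\le\omega(L)+3\max_{[0,L]}\sigma$, and we sum over dyadic scales using the first inequality.

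We shall often use
\begin{equation}\label{mills}
\Psi(x+y)\le\Psi(x)e^{-xy}\quad(x,y\ge0),\qquad\Psi(x+y)\sim\Psi(x)e^{-xy}\quad(x\to\infty,\ y\to0).
\end{equation}
We also use Borell's inequality \cite{Li95} for a bounded centered Gaussian field $\xi$:
\begin{equation}\label{borell}
\PP\big(\sup\xi>\E\sup\xi+x\big)\le\Psi\big(x/\sup\nolimits_p\|\xi(p)\|\big),\qquad x\ge0 .
\end{equation}

Let $D=\{(s,t):0\le s\le t\le T\}$. If $\gamma=0$, the variable $s$ plays no role and is restricted to $s=0$ throughout. For $p=(s,t)$ put
$$\zeta(p)=X(t)-\gamma X(s),\qquad a(p)=u+c(t-\gamma s),\qquad g(p)=a(p)/\|\zeta(p)\|,$$
and let $\cR(E)$ be the event that $\zeta(p)>a(p)$ for some $p\in E$. Then $\psi_{\gamma,T}(u)=\PP(\cR(D))$ and
\begin{equation}\label{var}
\|\zeta(s,t)\|^2=(1-\gamma)v(t)+\gamma v(t-s)-\gamma(1-\gamma)v(s).
\end{equation}
Since $\|\bar\xi_1-\bar\xi_2\|^2\le\|\xi_1-\xi_2\|^2/(\|\xi_1\|\|\xi_2\|)$, the Sudakov--Fernique inequality gives $\E\sup\bar\xi\le\E\sup\xi/\inf_p\|\xi(p)\|$ for every centered Gaussian field. So if $E$ lies in a square of side $L$, then
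\begin{equation}\label{cell}
\E\sup_E\bar\zeta\le\mu_E:=\frac{2\omega(L)}{\inf_E\|\zeta\|},\qquad
\PP(\cR(E))\le\Psi\big(\inf_Eg-\mu_E\big)\quad\text{if }\inf_Eg\ge\mu_E .
\end{equation}

\subsection{Auxiliary results}
The five lemmas of this subsection are proved in the Appendix. The first one replaces the Pickands--Piterbarg lemma. Its constants need not converge or stay bounded.

\begin{lem}\label{Llocal}
Let $u,t,L>0$ and $\nu\in\mathbb R$ vary, with $2L\le t$. Put $m=m_u(t)$, $\theta=\theta_u(t)$ and $\kappa=\theta^2\nu/2-c\theta$. Suppose that
$$\eta:=\frac1m+\frac{\omega(L)+L+\theta|\nu|L}{\sigma(t)}\to0,\qquad
\theta^2\sup_{0\le h\le2L}|v(t-h)-v(t)+\nu h|\to0 .$$
Then, uniformly in $L'\in[0,L]$ and in compact intervals $J\subset[0,L]$,
$$\PP\big(\cR([0,L']\times(t-J))\big)\sim\cP_\gamma(\theta,\kappa;[0,L'])\,\cP_1(\theta,\kappa;J)\,\Psi(m).$$
\end{lem}

Given $\theta,\kappa$ and $\Delta>0$, define $\cD_1=\cP_1(\theta,\kappa;[0,\Delta])$ and
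$$\cD_N=\cP_1(\theta,\kappa;[0,N\Delta])-\cP_1(\theta,\kappa;[\Delta,N\Delta])\quad(N\ge2),\qquad
\cD_\infty=\cH(\theta,\kappa)\int_0^\Delta e^{-\kappa h}\,dh .$$

\begin{lem}\label{Lconst}
For all $\theta>0$, $\kappa\in\mathbb R$, $x\ge0$ and compact $J$,
\begin{equation}\label{shift}
\cP_1(\theta,\kappa;x+J)=e^{-\kappa x}\cP_1(\theta,\kappa;J).
\end{equation}
Fix $\lambda_0>0$. The following hold uniformly in $\Delta\ge1$, $\theta\ge\lambda_0/\sigma(\Delta)$ and $\kappa\ge0$.
\begin{itemize}
\item[i)] $1\le\cP_\gamma(\theta,\kappa;[0,K\Delta])\le\cP_\gamma(\theta,\kappa)\le\cP_\gamma(\theta,\kappa;[0,K\Delta])+\epsilon_K$.
\item[ii)] $0\le\cD_N-\cD_\infty\le\epsilon_N$ for $N\ge2$, and $b\le b\,\cD_1\le\cD_\infty\le\cD_1$.
\item[iii)] $\log\cC_\gamma$ is uniformly continuous for the distance $\sigma(\Delta)|\theta-\theta'|+\Delta|\kappa-\kappa'|$, with a modulus of continuity that does not depend on $\Delta$.
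\end{itemize}
Moreover, for all $\theta>0$ and $\kappa\ge0$,
\begin{equation}\label{crude}
\cC_\gamma(\theta,\kappa)\le C(1+\kappa)e^{C\theta}.
\end{equation}
\end{lem}

\begin{lem}\label{Lscale}
Let $\theta\sigma(d)\to\sqrt2$ and $\kappa d\to y<\infty$, with $\kappa\ge0$. Suppose that $d\to\infty$ and $H=\alpha$, or that $d\to0$ and $v$ is regularly varying at $0$ with index $2H>0$. Then $\cP_\gamma(\theta,\kappa)\to\cP_\gamma^H(y)$ and $d\,\cH(\theta,\kappa)\to\cH^H(y)$.
\end{lem}

For the rest of this section put
$$r=\min(T,t_*u),\qquad m=m_u(r),\qquad\rho_u=\exp(-m^2/2-m^{3/2}),$$
and assume that $r/u$ converges. By \eqref{potter}, $m_u(t)\ge b(u+t)^{(1-\alpha)/2}$ for $u\ge1$ and all $t>0$. Hence
\begin{equation}\label{negl}
u^k\rho_u=o(\Psi(m))\quad\text{for every }k,\qquad\text{while}\qquad\psi_{\gamma,T}(u)\ge\Psi(m).
\end{equation}

\begin{lem}\label{Lloc}
Suppose that $r\to\infty$, or that $T\to T_1\in(0,\infty)$ with $v<v(T_1)$ on $[0,T_1)$. If $\delta=\delta_u\to0$ slowly enough, then for $U=\{t\in[0,T]:|t-r|\le\delta r\}$ and large $u$,
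$$\PP\big(\cR(D\setminus([0,\delta r]\times U))\big)\le\rho_u,\qquad
\int_{[0,T]\setminus U}(1+t)^2e^{\sqrt u\,\theta_u(t)}w_u(t)\,dt\le\rho_u .$$
\end{lem}

The last lemma does the work of the usual expansions of variance and correlation, without using derivatives.

\begin{lem}\label{Lmix}
Fix $\beta\in(0,1)$ and let $T\ge\varepsilon u$. For $i=1,2$ let $a_i\sim u+cr$, and let $\xi_i$ be centered random variables with $\|\xi_i\|\sim\sigma(r)$. Suppose that $|a_1-a_2|\le2cx$ and $\|\xi_1-\xi_2\|\ge\sigma(x)/2$, where $1\le x=o(u)$. Then for large $u$,
$$\frac{(1-\beta)a_1+\beta a_2}{\|(1-\beta)\xi_1+\beta\xi_2\|}\ge\min_{i=1,2}\frac{a_i}{\|\xi_i\|}+b\,m\,\frac{v(x)}{v(u)} .$$
\end{lem}

\subsection{Proof of Theorem \ref{T2}}
Write $\psi=\psi_{\gamma,T}(u)$, and let $q(t)$ be the integrand in the theorem. Put $\Delta=\Delta(u)$ and $\lambda=u\sigma(\Delta)/v(u)\ge1$. We cut $U$ into intervals of length $\Delta$ and compare the probability of first ruin in each interval with the integral of $q$ over it.

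\smallskip
\noindent\underline{\it Variation of the parameters.}
For $t\sim r$ we have $m_u(t)\sim m\asymp u/\sigma(u)$ and $\theta_u(t)\sigma(\Delta)\asymp\lambda$. Also $\sigma(\Delta(t))\asymp\sigma(\Delta)$, so $\Delta(t)\asymp\Delta$ by \eqref{potter}. Hence {\bf A2} gives, for every $K$,
\begin{equation}\label{lin}
\sup_{|h|\le K\Delta}|v(t+h)-v(t)-\nu(t)h|=o(\theta_u^{-2}(t))=o(v(u)/m^2).
\end{equation}
Let $l=\lceil m\rceil$. By \eqref{Dsmall}, $l\Delta=o(u)$, so $v(t+l\Delta)-v(t)=o(v(u))$. On the other hand, summing second differences by means of \eqref{lin} gives $v(t+l\Delta)-v(t)=l\Delta\nu(t)+o(l^2v(u)/m^2)$. Therefore
\begin{equation}\label{slope}
\Delta\nu(t)=o(v(u)/m).
\end{equation}
By \eqref{Dsmall}, \eqref{potter}, \eqref{lin} and \eqref{slope}, Lemma \ref{Llocal} applies for $t\sim r$, with $\nu=\nu(t)$ and $L$ any fixed multiple of $\Delta$.

When $t$ moves by $|h|\le K\Delta$, both $u+ct$ and $v(t)$ change by a factor $1+o(1/m)$, and so does $\theta_u(t)$. The quantities $\theta_u\sigma(\Delta)$, $\theta_u\Delta$ and $\theta_u^2\nu\Delta$ are all $o(m)$. Applying \eqref{lin} at $t$ and at $t+h$ to the increment $v(t+\Delta)-v(t)$ gives $\theta_u^2(t)\Delta|\nu(t+h)-\nu(t)|\to0$. It follows that
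\begin{equation}\label{par}
\kappa_u(t)\Delta=o(m),\qquad
\sigma(\Delta)|\theta_u(t+h)-\theta_u(t)|+\Delta|\kappa_u(t+h)-\kappa_u(t)|\to0 .
\end{equation}
Expanding the square root gives $m_u(t+h)=m_u(t)-\kappa_u(t)h/m_u(t)+o(1/m)$. By \eqref{mills} and Lemma \ref{Lconst} iii), for $t\sim r$ and $|h|\le K\Delta$,
\begin{equation}\label{wshift}
w_u(t+h)\sim w_u(t)e^{\kappa_u(t)h},\qquad q(t+h)\sim q(t)e^{\kappa_u(t)h}.
\end{equation}

Take $U$ from Lemma \ref{Lloc}. Condition {\bf A2} with $h=1$ gives $|\nu(t)|\le C(1+t)^2$. So by \eqref{crude},
\begin{equation}\label{qout}
\int_{[0,T]\setminus U}q(t)\,dt\le C\rho_u=o(\psi).
\end{equation}
Let $t_j=\max U-j\Delta$ and $I_j=[t_{j+1},t_j]$ for $j\ge0$. Let $n=O(u)$ be the largest $j$ for which $I_j$ meets $U$. For an integer $K\ge1$ set
$$F_j=F_j^K=\cR([0,K\Delta]\times I_j).$$
Whenever an index $j>n$ occurs below, $\PP(F_j)\le\rho_u$. By \eqref{negl}, the sum of these probabilities is $o(\psi)$.

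\smallskip
\noindent\underline{\it Double events.}
We claim that there is $N_K$ such that, for large $u$,
\begin{equation}\label{double}
\PP(F_i\cap F_j)\le\big(\PP(F_i)+\PP(F_j)\big)e^{-b(j-i)^\alpha},\qquad0\le i<j\le n,\quad j-i\ge N_K .
\end{equation}
Take $p=(s,t)$ and $p'=(s',t')$ in the two rectangles, and let $x=t-t'\ge(j-i-1)\Delta$. If $N_K$ is large, then $|a(p)-a(p')|\le2cx$ and, by \eqref{potter},
$$\|\zeta(p)-\zeta(p')\|\ge\sigma(x)-\sigma(|s-s'|)\ge\sigma(x)/2 .$$
Let $g_0\sim m$ be the minimum of $g$ over the two rectangles. Lemma \ref{Lmix} with $\beta=1/2$ and \eqref{potter} give
$$\frac{a(p)+a(p')}{\|\zeta(p)+\zeta(p')\|}\ge g_0+\frac{b\lambda^2(j-i)^\alpha}{m}.$$
As in \eqref{cell}, the standardisation of $\zeta(p)+\zeta(p')$ has expected supremum at most $C\omega(K\Delta)/\sigma(u)\le C_K\lambda/m$. By \eqref{borell} and \eqref{mills},
$$\PP(F_i\cap F_j)\le\Psi\Big(g_0+\frac{b\lambda^2(j-i)^\alpha-C_K\lambda}{m}\Big)\le\Psi(g_0)e^{-b(j-i)^\alpha/4}$$
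if $N_K$ is large, because $\lambda\ge1$. Since $\Psi(g_0)\le\PP(F_i)+\PP(F_j)$, this proves \eqref{double}.

Choose $N\ge N_K$ with $\sum_{k\ge N}e^{-bk^\alpha}\le1/4$. Bonferroni's inequality shows that the sum of $\PP(F_j)$ over each residue class modulo $N$ is at most $2\psi$. Thus
\begin{equation}\label{single}
\sum_{j\le n}\PP(F_j)\le C_K\psi .
\end{equation}

\smallskip
\noindent\underline{\it Truncation in $s$.}
Let $\gamma>0$, $1\le k\le\delta r/\Delta$, $j\le n$ and $E=[k\Delta,(k+1)\Delta]\times I_j$. For $(s,t)\in E$ apply Lemma \ref{Lmix} with
$$\beta=\gamma,\quad x=s,\quad\xi_1=X(t),\quad\xi_2=X(t)-X(s),\quad a_1=u+ct,\quad a_2=u+c(t-s).$$
We obtain $g(s,t)\ge\min(m_u(t),m_u(t-s))+b\lambda^2k^\alpha/m$. Here $t-s\in I_{j+k}\cup I_{j+k+1}$, and $\mu_E\le C\lambda/m$. So for $k$ larger than a constant, \eqref{cell} and \eqref{mills} give
$$\PP(\cR(E))\le\big(\PP(F^1_j)+\PP(F^1_{j+k})+\PP(F^1_{j+k+1})\big)e^{-bk^\alpha}.$$
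Sum over $j\le n$ and $k\ge K$, using \eqref{single} for $F^1_j$. Together with Lemma \ref{Lloc} this yields, for large $K$,
\begin{equation}\label{trunc}
0\le\psi-\PP\Big(\bigcup_{j\le n}F_j\Big)\le(\epsilon_K+o(1))\psi .
\end{equation}
For $\gamma=0$, \eqref{trunc} follows from Lemma \ref{Lloc} alone.

\smallskip
\noindent\underline{\it First exceedances.}
Fix $N\ge N_K$ and put $F_j^*=F_j\setminus(F_{j+1}\cup\dots\cup F_{j+N-1})$. By considering the largest $j\le n$ for which $F_j$ occurs, we see that
$$\bigcup_{j\le n}F_j^*\subset\bigcup_{j\le n}F_j\subset\bigcup_{j\le n}F_j^*\cup\bigcup_{n<j<n+N}F_j .$$
The events $F_i^*$ and $F_j^*$ are disjoint for $0<|i-j|<N$. Bonferroni's inequality and \eqref{double}--\eqref{trunc} therefore give
\begin{equation}\label{first}
\Big|\psi-\sum_{j\le n}\PP(F_j^*)\Big|\le(\epsilon_K+C_K\epsilon_N+o(1))\psi .
\end{equation}

\smallskip
\noindent\underline{\it Comparison with the integral.}
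Write $\theta_j=\theta_u(t_j)$, $\kappa_j=\kappa_u(t_j)$ and $Q_j=\int_{I_j}q$. By Lemma \ref{Llocal} and \eqref{wshift}, for fixed $0\le i<l$ and uniformly in $j\le n$,
\begin{align}
\PP(F_{j+i}\cup\dots\cup F_{j+l-1})&\sim w_u(t_j)\,\cP_\gamma(\theta_j,\kappa_j;[0,K\Delta])\,\cP_1(\theta_j,\kappa_j;[i\Delta,l\Delta]),\label{block}\\
Q_j&\sim w_u(t_j)\,\cC_\gamma(\theta_j,\kappa_j^+)\int_0^\Delta e^{-\kappa_jh}\,dh.\label{Qj}
\end{align}
In particular $\PP(F_{j+i})\sim e^{-i\kappa_j\Delta}\PP(F_j)$, by \eqref{shift}.

First let $\kappa_j\Delta<-\eta$, where $\eta>0$ is fixed. The constants in \eqref{block} decrease in $\kappa$, so Lemma \ref{Lconst} i) and ii), applied with $\kappa=0$, give $Q_j\le C\,\PP(F_{j+1})$. Hence, for every fixed $i\ge1$ and large $u$,
$$\PP(F_j^*)+Q_j\le Ce^{-(i-1)\eta}\,\PP(F_{j+i}).$$
Since $i$ is arbitrary, \eqref{single} shows that these indices contribute $o(\psi)$ to both $\sum\PP(F_j^*)$ and $\sum Q_j$. This remains true if $\eta=\eta_u\to0$ slowly enough.

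For the other indices, $\kappa_j\Delta\ge-\eta_u$. We may then replace $\kappa_j$ by $\kappa_j^+$ in \eqref{block} and \eqref{Qj}. Evaluate $\cD_N$ at $(\theta_j,\kappa_j^+)$, and note that $\cP_1(\theta_j,\kappa_j^+;[0,N\Delta])\le N\cD_1$. Subtracting the case $(i,l)=(1,N)$ of \eqref{block} from the case $(0,N)$, we get
$$\PP(F_j^*)=w_u(t_j)\,\cP_\gamma(\theta_j,\kappa_j^+;[0,K\Delta])\,\big(\cD_N+o(\cD_1)\big),\qquad
Q_j\sim w_u(t_j)\,\cP_\gamma(\theta_j,\kappa_j^+)\,\cD_\infty .$$
By Lemma \ref{Lconst} i) and ii), $|\PP(F_j^*)/Q_j-1|\le\epsilon_K+\epsilon_N+o(1)$, uniformly in these $j$. Combining this with \eqref{qout} and \eqref{first} gives
$$\Big|\psi-\int_0^Tq\Big|\le(\epsilon_K+C_K\epsilon_N+o(1))\Big(\psi+\int_0^Tq\Big).$$
Let $u\to\infty$, then $N\to\infty$, and then $K\to\infty$. \qed

\subsection{Proofs of Theorem \ref{T1} and Corollary \ref{C1}}
We keep the notation above, with $T=\infty$, and let $q_0$ be the integrand in \eqref{eT1}. The relations \eqref{wshift} and \eqref{qout} hold for $q_0$ as well. So for $f\in\{q,q_0\}$, fixed $\eta,K>0$ and large $u$,
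$$\int_{\{t\in U:\ \kappa_u(t)\Delta>\eta\}}f(t)\,dt\le2e^{-K\eta}\int_Uf(t+K\Delta)\,dt\le2e^{-K\eta}\int_0^\infty f(t)\,dt .$$
As $K$ is arbitrary, the set on the left carries a vanishing fraction of both integrals. This remains true if $\eta=\eta_u\to0$ slowly enough. On the rest of $U$ we have $q\sim q_0$ uniformly, by Lemma \ref{Lconst} iii). Hence $\int q_0\sim\int q\sim\psi$, which is Theorem \ref{T1}.

For the corollary, \eqref{par} and \eqref{wshift} give $\int_0^\infty w_u\ge\Psi(m)e^{-o(m)}$, so $\int_Uw_u\sim\int_0^\infty w_u$ by Lemma \ref{Lloc}. It remains to show that $\cC_\gamma(\theta_u(t),0)\sim\cC_\gamma(\theta_*,0)$ on $U$, where $\theta_u(t)\sim\theta_*$. Along a subsequence on which $\theta_*$ is bounded, $\lambda$ is bounded and Lemma \ref{Lconst} iii) applies. Along a subsequence on which $\theta_*\to\infty$, the hypothesis forces regular variation at $0$, and Lemma \ref{Lscale} applies with $d=d(u)\to0$. The last two assertions follow from continuity and from Lemma \ref{Lscale}. \qed

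\subsection{Proof of Theorem \ref{T3}}
Direct computation gives
$$\kappa_u(t)=\frac{m_u^2(t)}{t}\Big(\frac{t\dot v(t)}{2v(t)}-\frac{ct}{u+ct}\Big),\qquad
\dot\theta_u=\frac{c-\theta_u\dot v}{v},\qquad
-\dot\kappa_u=\frac{(c-\theta_u\dot v)^2}{v}-\frac{\theta_u^2\ddot v}{2}.$$
Since $ct_*/(1+ct_*)=\alpha$, we have $\kappa_u(t)\asymp m_u^2(t)/t$ on $[T_0,(t_*-\eta)u]$ for each $\eta>0$. Furthermore,
\begin{equation}\label{curv}
|\dot\theta_u(t)|+|\dot\kappa_u(t)|\le C/v(u)\quad\text{for }t\asymp u,\qquad
-\dot\kappa_u(t)\sim A^{-2}(u)\quad\text{for }t\sim t_*u .
\end{equation}
By Lemma \ref{Lloc} with $T=\infty$, every minimiser of $m_u$ is asymptotic to $t_*u$. So \eqref{curv} shows that $\tau_u$ is unique and that $\kappa_u>0$ on $[T_0,\tau_u)$. We may assume that $T/u$ and $(T-\tau_u)/A(u)$ have limits, possibly infinite.

\smallskip
\noindent\underline{\it Case $\lim T/u>0$.}
We have $\hat t\sim r$. Choose $\delta$ so that $U$ contains all $t\le T$ with $|t-\hat t|\le\sqrt{u\sigma(u)}$. By \eqref{curv}, over a subinterval of $U$ of length at most $A(u)\asymp\sigma(u)$ the pair $(\theta_u,\kappa_u^+)$ moves by at most $C(\sigma(\Delta)+\Delta)/\sigma(u)=o(1)$ in the distance of Lemma \ref{Lconst} iii). Hence, uniformly on $U$,
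\begin{equation}\label{freeze}
\Big|\log\frac{\cC_\gamma(\theta_u(t),\kappa_u^+(t))}{\cC_\gamma(\hat\theta,\hat\kappa)}\Big|\le o(1)\Big(1+\frac{|t-\hat t|}{A(u)}\Big),\qquad
w_u(t)\sim w_u(\hat t)\exp\int_{\hat t}^t\kappa_u .
\end{equation}

If $x>-\infty$, substitute $t=\tau_u+zA(u)$. Then $|\hat t-\tau_u|=O(A(u))$, and \eqref{curv} gives $w_u(t)\sim w_u(\tau_u)e^{-(1+o(1))z^2/2}$ on $U$.

If $x=-\infty$, then $\hat t=T$, $\hat\kappa A(u)\to\infty$, and $\kappa_u\ge\hat\kappa/2$ on $U$. For $T\sim t_*u$ this follows from \eqref{curv}, and otherwise from $\kappa_u\sim\hat\kappa\asymp m^2/u$ on $U$. Substitute $t=T-z/\hat\kappa$. Since $\dot\kappa_u=o(\hat\kappa^2)$, the ratio $w_u(t)/w_u(T)$ tends to $e^{-z}$, and it is at most $2e^{-z/2}$ on $U$.

In both situations, dominated convergence shows that $\int_Uw_u$ has the asymptotics \eqref{laplace} and, by \eqref{freeze}, that $\int_Uq\sim\cC_\gamma(\hat\theta,\hat\kappa)\int_Uw_u$. The complement of $U$ is negligible by Lemma \ref{Lloc}, \eqref{negl} and \eqref{qout}. Theorem \ref{T2} now gives \eqref{eT3}.

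\smallskip
\noindent\underline{\it Case $T=o(u)$.}
Now $x=-\infty$ and $r=\hat t=T$. We may assume that $T$ has a limit in $[T_0,\infty]$, and we apply Lemma \ref{Lloc} with $\delta\ge1/m$. For $t\sim T$,
$$\dot v(t)\sim\dot v(T)\asymp v(T)/T,\qquad\ddot v(t)=O(v(T)/T^2),\qquad\kappa_u(t)\sim\hat\kappa\asymp m^2/T .$$
As $\hat\kappa\delta T\to\infty$, the substitution $t=T-z/\hat\kappa$ again gives \eqref{laplace}.

Let $\mu=\omega(\delta T)/\sigma(T)$. Then $\mu\to0$, by continuity of the paths if $T$ is bounded and by \eqref{potter} otherwise. Put $z=(\mu+1/m)^{1/2}$ and $L=zT/m\le\delta T$. By \eqref{var} and $T=o(u)$,
$$g(s,T-h)\ge m\big(1+b(h+\gamma s)/T\big),\qquad0\le s,h\le\delta T .$$
By \eqref{cell}, the part of this square where $\max(s,h)\ge L$ has ruin probability at most $\Psi(m+bz-C\mu)$. This is $o(\Psi(m))$, since $\mu=o(z)$ and $mz\to\infty$.

Next, $(L+\hat\theta\dot v(T)L)/\sigma(T)=O(z)$ and $\hat\theta^2L^2v(T)/T^2=z^2$. So Lemma \ref{Llocal} applies and gives
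$$\psi_{\gamma,T}(u)\sim\cP_\gamma(\hat\theta,\hat\kappa;[0,L])\,\cP_1(\hat\theta,\hat\kappa;[0,L])\,\Psi(m).$$
For fixed $\beta\in(0,1]$, inequality \eqref{mcm} of the Appendix gives
$$\sum_{k\ge1}\cP_\beta(\hat\theta,\hat\kappa;[kL,(k+1)L])\le\sum_{k\ge1}e^{m\mu-bkmz}\to0 .$$
Both constants on $[0,L]$ are at least $1$, so $[0,L]$ can be replaced by $[0,\infty)$. This proves \eqref{eT3}. \qed

\subsection{Proof of Proposition \ref{Pcounter}}
Let $B$ be a Brownian motion, and let $(\chi,\Theta)$ be the polar coordinates of an independent standard normal vector in the plane. For $\beta>0$ and $n\ge1$ put
$$X(t)=B(t)+\beta\chi\big(\cos(nt+\Theta)-\cos\Theta\big),\qquad\text{so that}\qquad v(t)=t+2\beta^2(1-\cos nt).$$
Let $\mathcal I(x)=\E e^{x\cos\Theta}=1+x^2/4+\cdots$, and note that $\E\,\mathcal I(\beta\chi)=e^{\beta^2/2}$.

The periodic part of $X$ takes the value $y=\beta\chi(1-\cos\Theta)$ in every interval of length $2\pi/n$. So ruin occurs if $B(t)-t/2$ reaches the level $(u-y)^++n^{-1/4}$ and then falls by less than $n^{-1/4}$ within time $2\pi/n$. A level $x\ge0$ is reached with probability $e^{-x}$. The strong Markov property and Fatou's lemma give
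\begin{equation}\label{low}
\liminf_{u\to\infty}e^u\psi_{\gamma,\infty}(u)\ge(1-\epsilon_n)\,\E\big[e^{\beta\chi}\mathcal I(\beta\chi)\big].
\end{equation}

For $t\sim2u$ we have $\theta_u(t)\to1$ and
$$w_u(t)\sim\frac{1}{\sqrt{4\pi u}}\exp\Big(-u-\frac{(t-2u)^2}{8t}+\beta^2(1-\cos nt)\Big).$$
Lemmas \ref{Lconst} and \ref{Lloc} need only {\bf A1}. They show that the right side of \eqref{eT1} is asymptotic to $2e^{-u}\cC_\gamma(1,0)e^{\beta^2}\mathcal I(\beta^2)$.

By Lemma \ref{Lpert}, we may compute $\cH(1,0)$ from the process $B(t)+\beta\chi\cos(nt+\Theta)$, whose variance is $t+\beta^2$. For $B$ alone this constant equals $1/2$. Bounding the cosine by $1$ gives $\cH(1,0)\le\frac12\E e^{\beta\chi-\beta^2/2}$. So $e^u$ times the right side of \eqref{eT1} has a limit that is at most
\begin{equation}\label{up}
\cP_\gamma(1,0)\,\mathcal I(\beta^2)\,\E e^{\beta\chi}\,\E\,\mathcal I(\beta\chi).
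\end{equation}
As $\beta\to0$, we have $\Cov(e^{\beta\chi},\mathcal I(\beta\chi))\sim\frac14\beta^3\Cov(\chi,\chi^2)>0$, whereas $\mathcal I(\beta^2)=1+O(\beta^4)$. Also $\cP_\gamma(1,0)\to1$ as $\gamma\to0$, by dominated convergence. Choose first $\beta$ small, then $n$ large, and then $\gamma$ small. The bound in \eqref{low} then exceeds \eqref{up}. \qed

\section{Appendix}

\subsection{Three lemmas on Gaussian suprema}
In this subsection all random fields are centered, jointly Gaussian and continuous on compact metric spaces, and all deterministic functions are continuous. Put
$$\cW(\xi,f)=\E\sup_p\exp\big(\xi(p)-\tfrac12\Var\xi(p)-f(p)\big).$$
For $f=0$ this is the Wills functional; see \cite{Vi}, and \cite{Mo} for its metric and additive properties on non-convex sets. With index set $J$,
\begin{equation}\label{PW}
\cP_\beta(\theta,\kappa;J)=\cW\big(\beta\theta X,\ \tfrac12\beta(1-\beta)\theta^2v(t)+\beta\kappa t\big).
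\end{equation}
By a soft maximum of $x_1,\dots,x_n$ we mean $k^{-1}\log\sum_ie^{kx_i}$. It tends uniformly to $\max_ix_i$ as $k\to\infty$.

\begin{lem}\label{Lpert}
Whatever the dependence between $\xi$ and $\xi'$,
$$|\log\cW(\xi+\xi',f)-\log\cW(\xi,f)|\le\E\sup\xi' .$$
\end{lem}

Two special cases are known. If $\xi'$ does not depend on $p$, then $\cW$ is unchanged; this is the change of measure used in \cite{DY}. For $\xi=0$ we get the bound of \cite{Mc,Vi},
\begin{equation}\label{mcm}
\cW(\xi',f)\le\exp(\E\sup\xi'-\min f).
\end{equation}
The inequality \eqref{cx} below is a convex-order form of the known fact that the score of a log-smooth density is sub-Gaussian.

\begin{proof}
Since $\E\sup(-\xi')=\E\sup\xi'$, it suffices to bound the difference from above. By approximation we may take the index set finite. Write $\xi(i)=\langle z_i,G\rangle$ and $\xi'(i)=\langle y_i,G\rangle$, with $G$ standard normal in $\mathbb R^d$. Then
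$$I(x):=\cW(\xi+x\xi',f)=(2\pi)^{-d/2}\int e^{-\Lambda_x(z)}dz,\qquad
\Lambda_x(z)=\min_i\big(\tfrac12|z-z_i-xy_i|^2+f(i)\big).$$
Let $\phi(z)=\max_i\langle y_i,z\rangle$. The function $\Lambda_x$ is differentiable at almost every $z$. At such a point, $\nabla\Lambda_x(z)=z-z_i-xy_i$ for every minimising $i$. So the right derivative in $x$ satisfies $-\partial_x^+\Lambda_x\le\phi(\nabla\Lambda_x)$ almost everywhere. By dominated convergence,
$$\partial_x^+\log I(x)\le\E\phi(\nabla\Lambda_x(\Gamma)),$$
where $\Gamma$ has density proportional to $e^{-\Lambda_x}$. As $\log I$ is locally Lipschitz, it remains to prove
\begin{equation}\label{cx}
\E\phi(\nabla\Lambda_x(\Gamma))\le\E\phi(G).
\end{equation}

We have $\Lambda_x(z)=|z|^2/2-F(z)$, where $F$ is a maximum of finitely many affine functions. Replace the maxima in $F$ and $\phi$ by soft maxima, and change $\Lambda_x$ and $\Gamma$ accordingly. Both functions are then smooth and convex, with bounded first and second derivatives. Take $G$ independent of $\Gamma$ and let $Y_\tau=\sqrt\tau\,\nabla\Lambda_x(\Gamma)+\sqrt{1-\tau}\,G$. Integration by parts in $\Gamma$ and in $G$ gives, for $0<\tau<1$,
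$$\frac{d}{d\tau}\E\phi(Y_\tau)=\tfrac12\E\operatorname{tr}\big[\nabla^2\phi(Y_\tau)(\nabla^2\Lambda_x(\Gamma)-\mathrm{Id})\big]
=-\tfrac12\E\operatorname{tr}\big[\nabla^2\phi(Y_\tau)\nabla^2F(\Gamma)\big]\le0 .$$
This is \eqref{cx} for the smoothed functions. They converge uniformly, and their gradients converge boundedly almost everywhere, so \eqref{cx} follows.
\end{proof}

The next lemma is our threshold-dependent version of the idea of \cite{Li94}.

\begin{lem}\label{Ltail}
Let a field $\xi$ with unit variance, its index set, a function $g$ and a number $m$ vary in such a way that $m\to\infty$, $\mu:=\E\sup\xi\to0$ and $\sup|g-m|\to0$. Then
$$\PP\big(\xi(p)>g(p)\text{ for some }p\big)\sim\Psi(m)\,\cW\big(m\xi,m(g-m)\big).$$
\end{lem}

\begin{proof}
Let $g_0=\min g$, $M=\sup(\xi-g+g_0)$ and $Q(x)=\inf\{y:\PP(M\le y)\ge\Phi(x)\}$. Then $M$ has the law of $Q(N)$, with $N$ standard normal. By Ehrhard's inequality \cite{Eh}, the function $y\mapsto\Phi^{-1}(\PP(M\le y))$ is concave. Hence $h(x)=Q(x)-x$ is convex.

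We have $h\ge0$, because $M\ge\xi(p)$ at a minimiser $p$ of $g$. We have $h\le\mu$ on $[0,\infty)$, by \eqref{borell}. So $h$ is non-increasing, and its Lipschitz constant on $[m/2,\infty)$ is at most $2\mu/m$.

The probability in the lemma is $\PP(M>g_0)=\Psi(x)$, where $x+h(x)=g_0$. Here $x-m\to0$, and thus $m(h(x)-h(m))\to0$. By \eqref{mills},
$$\PP(M>g_0)\sim\Psi(m)\,e^{-m(g_0-m)}e^{mh(m)} .$$
On the other hand,
$$\cW\big(m\xi,m(g-m)\big)=e^{-m(g_0-m)}\,\E e^{mQ(N)-m^2/2}=e^{-m(g_0-m)}\,\E e^{mh(m+N)} .$$
By Jensen's inequality, $\E e^{mh(m+N)}\ge e^{mh(m)}\ge1$. On $\{N\ge-m\}$, convexity and monotonicity give $h(m+N)\le h(m)+\mu|N|/m$. The event $\{N<-m\}$ contributes $\E[e^{mQ(N)-m^2/2};N<0]\le e^{m\mu-m^2/2}$. Therefore
$$1\le e^{-mh(m)}\,\E e^{mh(m+N)}\le\E e^{\mu|N|}+e^{m\mu-m^2/2}\to1 .\qedhere$$
\end{proof}

\begin{lem}\label{Ldec}
Let $M_i=\sup(\xi_i-f_i)$ for $i=1,2$, where $|\Cov(\xi_1(p),\xi_2(p'))|\le\delta$ for all $p,p'$. Then
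$$\big|\log\E e^{M_1+M_2}-\log\E e^{M_1}-\log\E e^{M_2}\big|\le\delta .$$
\end{lem}

\begin{proof}
We use the standard Gaussian interpolation. Take the index sets finite and replace $M_i$ by a soft maximum, whose partial derivatives are non-negative and sum to $1$. Multiply all cross-covariances by $\tau\in[0,1]$ and denote the resulting expectation by $\E_\tau$. Then
$$\Big|\frac{d}{d\tau}\E_\tau e^{M_1+M_2}\Big|=\Big|\sum_{p,p'}\Cov(\xi_1(p),\xi_2(p'))\,\E_\tau\big[\partial_pM_1\,\partial_{p'}M_2\,e^{M_1+M_2}\big]\Big|\le\delta\,\E_\tau e^{M_1+M_2}.$$
Integrate the logarithmic derivative over $\tau$ and pass to the limit.
\end{proof}

\subsection{Proofs of Lemmas \ref{Llocal}--\ref{Lmix}}

\begin{proof}[Proof of Lemma \ref{Llocal}]
Write $p=(s,t-h)$ and $\ell=h+\gamma s$. By \eqref{var} and the assumptions,
$$g(p)=m\Big(1-\frac{c\ell}{u+ct}\Big)(1-y(p))^{-1/2},\qquad
y(p):=1-\frac{\|\zeta(p)\|^2}{v(t)}=\frac{\nu\ell+\gamma(1-\gamma)v(s)}{v(t)}+o(m^{-2}).$$
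Both $c\ell/(u+ct)$ and $\nu\ell/v(t)$ are $O(\eta/m)$, and $v(s)/v(t)=O(\eta^2)$. By \eqref{cell}, $\E\sup\bar\zeta=O(\eta)$. Let
$$S=\{s\in[0,L']:\gamma(1-\gamma)v(s)\le\sqrt\eta\,v(t)/m\}.$$

We first show that $[0,L']$ can be replaced by $S$ on both sides of the claim. For $s\notin S$ we have $g(p)\ge m+\sqrt\eta/2-O(\eta)$. By \eqref{cell}, these points have ruin probability at most $\Psi(m+\sqrt\eta/2-O(\eta))$. A single point with $s=0$ has ruin probability $\Psi(m+O(\eta))$, which is of larger order because $m\sqrt\eta\ge\sqrt m\to\infty$. On the other side, \eqref{PW} and \eqref{mcm} give
$$\cP_\gamma(\theta,\kappa;[0,L']\setminus S)\le\exp\big(\theta\omega(L)+|\kappa|L-m\sqrt\eta/2\big)=\exp\big(O(m\eta)-m\sqrt\eta/2\big)\to0,$$
while $\cP_\gamma(\theta,\kappa;S)\ge1$.

Now let $(s,h)\in S\times J$. Then $y(p)=O(\sqrt\eta/m)$. Hence $g(p)-m=O(\sqrt\eta)$ and, uniformly,
$$m(g(p)-m)=f(p)+o(1),\qquad f(p):=\kappa\ell+\tfrac12\gamma(1-\gamma)\theta^2v(s).$$
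By Lemma \ref{Ltail}, the ruin probability is asymptotic to $\Psi(m)\cW(m\bar\zeta,f)$.

The field $\theta\zeta-m\bar\zeta=m(\sqrt{1-y}-1)\bar\zeta$ has expected supremum at most $C\sqrt\eta\,\E\sup|\bar\zeta|=O(\sqrt\eta)$. Two applications of Lemma \ref{Lpert} give
$$\cW(m\bar\zeta,f)\sim\cW(\theta\zeta,f)=\cW\big(\theta(\zeta-X(t)),f\big).$$
We have $\zeta(p)-X(t)=X_1(h)+\gamma X_2(s)$, where $X_1(h)=X(t-h)-X(t)$ and $X_2(s)=-X(s)$. Each $X_i$ has the law of $X$ on $[0,L]$, and uniformly
$$2\theta^2\Cov(X_1(h),X_2(s))=\theta^2\big(v(t)-v(t-h)-v(t-s)+v(t-h-s)\big)\to0 .$$
So, up to a uniform $o(1)$, the exponent in the last functional equals
$$\big(\theta X_1(h)-\tfrac12\theta^2v(h)-\kappa h\big)+\gamma\big(\theta X_2(s)-\tfrac12\theta^2v(s)-\kappa s\big).$$
By Lemma \ref{Ldec}, the functional is asymptotic to $\cP_1(\theta,\kappa;J)\,\cP_\gamma(\theta,\kappa;S)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lconst}]
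Identity \eqref{shift} follows from \eqref{PW} and Lemma \ref{Lpert} with $\xi'=-\theta X(x)$. Put $\lambda=\theta\sigma(\Delta)$ and $\pi_k=\sup_{\lambda\ge\lambda_0}\exp(C\lambda-b\lambda^2k^\alpha)$ for $k\ge1$. This sequence is summable for any $b,C>0$.

i) For $\gamma>0$, \eqref{PW}, \eqref{mcm} and \eqref{potter} give $\cP_\gamma(\theta,\kappa;[k\Delta,(k+1)\Delta])\le\pi_k$. Sum over $k\ge K$. The case $\gamma=0$ is trivial.

ii) Let $M_k$ be the supremum of $e^{Z_\theta(t)-\kappa t}$ over $[k\Delta,(k+1)\Delta]$. With $\xi(s,t)=\theta(X(s)+X(t))/2$ we have
$$\tfrac12(Z_\theta(s)+Z_\theta(t))=\xi(s,t)-\tfrac12\Var\xi(s,t)-\tfrac18\theta^2v(|t-s|).$$
So for $k\ge2$, \eqref{mcm} and \eqref{potter} give
\begin{equation}\label{pair}
\E\min(M_i,M_{i+k})\le\E\sqrt{M_iM_{i+k}}\le e^{-i\kappa\Delta}\pi_k .
\end{equation}
The sequence $\cD_N=\E(M_0-\max_{1\le k<N}M_k)^+$ decreases to a limit $\cD\le\cD_1$. By \eqref{pair}, $\cD_N-\cD\le\sum_{k\ge N}\pi_k$ for $N\ge2$. By \eqref{shift},
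$$\cP_1(\theta,\kappa;[0,N\Delta])=\sum_{i=0}^{N-1}e^{-i\kappa\Delta}\cD_{N-i}.$$
Let $N\to\infty$. For $\kappa>0$ we get $\cP_1(\theta,\kappa)=\cD/(1-e^{-\kappa\Delta})$. For $\kappa=0$ we get that $\cH(\theta,0)$ exists and equals $\cD/\Delta$. In both cases $\cD=\cD_\infty$.

For the lower bound, fix $N\ge2$ with $\sum_{k\ge N}\pi_k\le1/2$. Apply the inequality $\max x_i\ge\sum x_i-\sum_{i<l}\min(x_i,x_l)$ to $x_i=M_{iN}$. Since $\cD_1\ge1$, \eqref{pair} gives
$$\cP_1(\theta,\kappa;[0,nN\Delta])\ge\tfrac12\cD_1\sum_{i=0}^{n-1}e^{-iN\kappa\Delta}.$$
Letting $n\to\infty$ yields $\cD_\infty\ge\cD_1/(2N)$.

iii) By i) and ii), it suffices to prove the claim for $\log\cP_1(\theta,\kappa;J)$ with $J\subset[0,L]$ and for $\log\cP_\gamma(\theta,\kappa;[0,L])$, where $L=N\Delta$ and $N$ is fixed. Here we use that $\cP_1(\theta,\kappa;J)\le N\cD_1\le CN\cD_\infty$ and that $\log\int_0^\Delta e^{-\kappa h}dh$ is $\Delta$-Lipschitz in $\kappa$.

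Both functions are $L$-Lipschitz in $\kappa$. By Lemma \ref{Lpert}, the first is $\omega(L)$-Lipschitz in $\theta$, and $\omega(L)\le C_N\sigma(\Delta)$. The second equals $F(\theta,\theta^2)$, where
$$F(\theta,y)=\log\cW\big(\gamma\theta X,\ \tfrac12\gamma(1-\gamma)y\,v(t)+\gamma\kappa t\big),\qquad t\in[0,L].$$
Again $F$ is $\omega(L)$-Lipschitz in $\theta$. As a function of $y\ge0$ it is non-increasing and, by H\"older's inequality, convex. Its values lie in $[0,\theta\omega(L)]$ by \eqref{mcm}. Hence $|F(\theta,y')-F(\theta,y)|\le\theta\omega(L)(y'-y)/y$ for $y'>y>0$. For $\theta\le\theta'\le2\theta$ this gives
$$|F(\theta',\theta'^2)-F(\theta,\theta^2)|\le4\omega(L)(\theta'-\theta),$$
which proves iii).

Finally, the inequality $\cD_\infty\le\cD_1$ with $\Delta=1$ holds for every $\theta>0$. With \eqref{mcm} it gives $\cH(\theta,\kappa)\le(1+\kappa)e^{\theta\omega(1)}$. Choose $\Delta\ge1$ with $\theta\sigma(\Delta)=\max(1,\theta\sigma(1))$. Then i) and \eqref{mcm} give $\cP_\gamma(\theta,\kappa)\le e^{\theta\omega(\Delta)}+C\le Ce^{C\theta}$. This proves \eqref{crude}.
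\end{proof}

\begin{proof}[Proof of Lemma \ref{Lscale}]
The proofs of Lemma \ref{Lconst} i) and ii) use only the first and the last inequality in \eqref{potter}. If $v$ is regularly varying at $0$ with index $2H>0$, these two hold for all $L>0$, with the same proof and with $\min(\alpha,H)$ in place of $\alpha$. So in both cases i) and ii) apply to $X$ with $\Delta=d$. They also apply to $B_H$ with $\Delta=1$. It therefore suffices to show that $\cP_\beta(\theta,\kappa;dJ)$ converges to the corresponding constant of $B_H$ for each compact interval $J$.

By regular variation, the covariance of $\theta X(d\,\cdot)$ converges locally uniformly to that of $\sqrt2B_H$. For fixed $x\in(0,1)$, the oscillation of this process over an interval of length $x$ eventually has mean at most $2\theta\omega(xd)\le Cx^{b}$. All moments of a Gaussian supremum norm are comparable, so the processes are tight. Uniform integrability of the exponentials follows from \eqref{borell}.
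\end{proof}

\begin{proof}[Proof of Lemma \ref{Lloc}]
It suffices to show that, for each fixed $\delta\in(0,1/2)$, both quantities are eventually at most $e^{-(1+b)m^2/2}$ with $b=b(\delta)>0$. Let $Y(p)=m\zeta(p)/a(p)$, so that ruin at $p$ means $Y(p)>m$.

Over $t\le r$ we have $\E\sup|Y|\le2m\omega(r)/u\le C$. Points with $t>r$ occur only if $r=t_*u$. Since $a(p)\ge c(1-\gamma)t$, \eqref{potter} then gives
\begin{equation}\label{dyadic}
\E\sup_{2^kr\le t\le2^{k+1}r}|Y|\le C2^{-k(1-\alpha)/2},\qquad k\ge0 .
\end{equation}
Thus $\E\sup_D|Y|=O(1)$. We claim that $\|Y\|\le1-b$ outside $[0,\delta r]\times U$. By Minkowski's inequality,
$$\|\zeta(s,t)\|\le(1-\gamma)\sigma(t)+\gamma\sigma(t-s).$$
If $T\to T_1$, then $m/a(p)\to1/\sigma(T_1)$ uniformly, and the claim follows from $v<v(T_1)$ on $[0,T_1)$.

Let $r\to\infty$, and put $c_0=\lim cr/u\in[0,ct_*]$. By \eqref{dyadic} we may restrict attention to $(s,t)=(rx,ry)$ with $y$ bounded. By uniform convergence for regularly varying functions,
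$$\|Y(rx,ry)\|\le\frac{(1-\gamma)y^\alpha+\gamma(y-x)^\alpha}{1+c_0(y-\gamma x)}\,(1+c_0)+o(1).$$
By concavity the numerator is at most $(y-\gamma x)^\alpha$, with strict inequality if $\gamma x>0$. The function $z^\alpha/(1+c_0z)$ increases strictly up to $z=ct_*/c_0\in[1,\infty]$ and decreases strictly afterwards. If $c_0<ct_*$, then $r=T$ and $y\le1$. So the continuous main term is smaller than $1$ except at $(x,y)=(0,1)$, and the claim follows by compactness.

Now \eqref{borell} gives the bound on the probability. Taking $s=0$ in the claim gives $m_u(t)\ge(1+b)m$ on $[0,T]\setminus U$. Recall that $m_u^2(t)\ge b(u+t)^{1-\alpha}$, and note that $\sqrt u\,\theta_u(t)\le m_u^2(t)/\sqrt u$. After decreasing $b$, the integrand is thus at most $e^{-(1+b)m^2/2}(1+t)^2e^{-b(u+t)^{1-\alpha}}$. This gives the bound on the integral.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lmix}]
Let $\sigma_i=\|\xi_i\|$, $m_i=a_i/\sigma_i\sim m$, $z=|m_1-m_2|/m\to0$ and $\tilde\sigma=(1-\beta)\sigma_1+\beta\sigma_2$. The numerator satisfies
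$$(1-\beta)\sigma_1m_1+\beta\sigma_2m_2\ge\tilde\sigma\,(1+bz)\min(m_1,m_2).$$
Since $\sigma_i=a_i/m_i$, we have $|\sigma_1-\sigma_2|\le C\sigma(u)(x/u+z)$. By \eqref{potter}, $(x/u)^2=o(v(x)/v(u))$. So the square of the denominator is
$$\tilde\sigma^2-\beta(1-\beta)\big(\|\xi_1-\xi_2\|^2-(\sigma_1-\sigma_2)^2\big)\le\tilde\sigma^2\Big(1-b\,\frac{v(x)}{v(u)}+Cz^2\Big).$$
The claim follows from $(1-y)^{-1/2}\ge1+y/2$ and $z^2=o(z)$.
\end{proof}

\end{document}
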